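# Transit and exit times at non-hyperbolic unstable points: Sharp asymptotics at all times and the exact extent of universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giacomin and Merle proved that the rescaled time a weakly perturbed one-dimensional flow needs to cross, or to leave, a non-hyperbolic unstable point converges in law to a universal variable. We determine the density of this time up to a factor $1+o(1)$, uniformly on $(0,\infty)$. The result covers every degree $d\ge3$ and every polynomial unfolding, under a tightness condition that is also necessary. We obtain the complete small-time expansion of the limit densities, whose logarithmic asymptotics had been left open. For a generic smooth potential we find the exact window of times in which the universal density is accurate. Finally we prove a converse: for a fixed potential, convergence to the universal law forces power-law behavior at the unstable point.

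## 1. Introduction

### 1.1. Slow passage near a degenerate unstable point

Near a degenerate equilibrium a flow is so slow that even very weak noise decides how long a trajectory stays there. The basic model is
$$dX_t=-U'(X_t)\,dt+\varepsilon\,dW_t, \tag{1.1}$$
where $U(x)$ is close to $-x^d/d$ near $0$ and $d\ge3$. For odd $d$ one asks how long it takes to cross the origin. For even $d$ one asks how long it takes to leave it.

Giacomin and Merle [6] showed that this time, multiplied by $\varepsilon^{2(d-2)/d}$, converges in law. They treated a one-parameter family of limit potentials for each $d$. For the limit laws they found the large-time behavior of the density and the logarithmic behavior of the lower tail. For $d=3,4$ they also gave precise asymptotics of the Laplace transform. We answer four further questions.

- *What is the law at small positive noise, including both tails?* Theorems 2.2 and 2.3 give the density with vanishing relative error at all times.
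- *How does the limit density behave near zero?* This is posed as a problem in [6, Section 2.3]. Theorem 2.4 gives an expansion to all orders.
- *For which times is the universal density accurate?* See Theorem 2.5. For a generic saddle-node the typical time is $\varepsilon^{-2/3}$, and the window is $\varepsilon^{-1/2}\ll\theta\ll\varepsilon^{-2}$.
- *Which potentials lead to the universal law?* Theorem 2.6 gives a necessary and sufficient condition.

### 1.2. Earlier work and methods

Hathcock and Sethna [7] studied the case $d=3$. They computed corrections to scaling for the mean, and approximated the law by a convolution of exponentials with equally spaced rates. Exit times conditioned on the exit side are studied in [3], which includes some degenerate examples. Tails at hyperbolic points are treated in [2].

Several of our tools are classical. The spectral representation of hitting times is due to Kent [8, 9] and Yamazato [13]. The saddle point lemma follows Daniels [4]; see [1] for related uniform estimates for subordinators. For WKB error bounds see [11], and for spectral determinants of polynomial potentials see [12]. In the converse we combine two semiclassical invariants with a rearrangement inequality, an idea used for smooth potentials in [5]. Here the potentials to be identified are scaling limits with no a priori regularity.

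## 2. Set-up and main results

### 2.1. Rescaling and assumptions

Put $m=d-1$ and $\delta=\varepsilon^{2/d}$, and allow $U=U_\varepsilon$ to depend on $\varepsilon$. The process $Y_t=\delta^{-1}X_{\delta^{2-d}t}$ solves
$$dY_t=-V_\varepsilon'(Y_t)\,dt+dB_t,\qquad V_\varepsilon(y)=\varepsilon^{-2}U_\varepsilon(\delta y).$$
It starts at a point $y_\varepsilon$ of a bounded interval $I_\varepsilon=(l_\varepsilon,r_\varepsilon)$ on which $V_\varepsilon'$ is Lipschitz. Let $q_\varepsilon$ be the probability of exit at $r_\varepsilon$, and let $T_\varepsilon$ be the exit time conditioned on this event. For even $d$, left exits are covered by reflection.

**Assumption 2.1.** As $\varepsilon\to0$, we have $l_\varepsilon\to-\infty$, $r_\varepsilon\to\infty$ and $y_\varepsilon\to y_0\in[-\infty,\infty)$. Moreover $V_\varepsilon\to V_0$ locally uniformly, where $V_0$ is any real polynomial with leading term $-y^d/d$.

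Other negative leading coefficients reduce to this one by a linear change of space and time.

For $\varepsilon=0$ we take $I_0=\mathbb R$, and exit means explosion. If $y_0=-\infty$, we define $q_0$ and the law of $T_0$ as limits in the starting point. Thus $q_0>0$ unless $d$ is even and $y_0=-\infty$.

For $\varepsilon\ge0$ let $f_\varepsilon$ be the density of $T_\varepsilon$, and set
$$L_\varepsilon(s)=\mathbb Ee^{-sT_\varepsilon},\qquad K_\varepsilon=\log L_\varepsilon,\qquad \lambda_\varepsilon=\sup\{\lambda:\mathbb Ee^{\lambda T_\varepsilon}<\infty\}.$$
The saddle point approximation of $f_\varepsilon$ is
$$\hat f_\varepsilon(t)=\frac{e^{K_\varepsilon(s)+st}}{\sqrt{2\pi K_\varepsilon''(s)}},\qquad\text{where } s>-\lambda_\varepsilon\text{ solves }K_\varepsilon'(s)=-t.$$
Finally define
$$S^-_\varepsilon(y)=\int_{l_\varepsilon}^ye^{2V_\varepsilon},\qquad S^+_\varepsilon(y)=\int_y^{r_\varepsilon}e^{2V_\varepsilon},\qquad g_\varepsilon=\frac{2e^{-2V_\varepsilon}}{1/S_\varepsilon^-+1/S_\varepsilon^+}.$$
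The function $g_0(y)=O(|y|^{-m})$ is integrable. Our tightness condition is
$$\lim_{A\to\infty}\limsup_{\varepsilon\to0}\int_{I_\varepsilon\setminus[-A,A]}g_\varepsilon=0. \tag{T}$$

### 2.2. Main results: The density at all times

**Theorem 2.2.** Let Assumption 2.1 hold. If (T) holds, then $\lambda_\varepsilon\to\lambda_0$, $L_\varepsilon\to L_0$ on $\{\Re s>-\lambda_0\}$, and
$$\lim_{\varepsilon\to0}\ \sup_{t>0}\left|\frac{f_\varepsilon(t)}{f_0(t)}\,\frac{\hat f_0(t\wedge1)}{\hat f_\varepsilon(t\wedge1)}\,e^{(\lambda_\varepsilon-\lambda_0)t}-1\right|=0. \tag{2.1}$$
In particular $T_\varepsilon\to T_0$ in total variation. Conversely, if $T_\varepsilon\to T_0$ in law for every choice of starting points $y_\varepsilon\to-\infty$, then (T) holds.

By Lemma 3.2, the assumptions of [6] imply (T), and for odd $d$ they give $q_\varepsilon\to1$ if we take $l_\varepsilon=y_\varepsilon-1$. So Theorem 2.2 contains [6, Theorem 2.3].

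The short-time behavior becomes explicit under a mild regularity condition: for some $C$ and all small $\varepsilon$,
$$|V_\varepsilon''(y)|\le C(1+|y|)^{d-2},\qquad |V_\varepsilon'(y)|\ge |y|^{m}/C-C\quad\text{on }I_\varepsilon,\qquad y_\varepsilon\ge l_\varepsilon+1. \tag{R}$$
Write $\beta=-V_\varepsilon'$ and $p=\sqrt{\beta^2+2s}$. When $\varepsilon=0$, we assume $q_0>0$ in the next two theorems and read $\beta/p$ as $1$ at infinite endpoints.

**Theorem 2.3.** Let Assumption 2.1 and (R) hold. There are $\varepsilon_0,t_0>0$ such that, uniformly in $0\le\varepsilon\le\varepsilon_0$ and $0<t\le t_0$,
$$q_\varepsilon f_\varepsilon(t)=\sqrt{\frac{1+(\beta/p)(y_\varepsilon)}{1+(\beta/p)(r_\varepsilon)}}\ \frac{\exp\big(st-\int(p-\beta)\big)}{\sqrt{2\pi\int p^{-3}}}\,\Big(1+O\big(t^{\frac d{d-2}}+t\,r_\varepsilon^{-2}\big)\Big). \tag{2.2}$$
The integrals are over $(y_\varepsilon,r_\varepsilon)$, and $s>0$ solves $\int p^{-1}=t$. With the same relative error, $\mathbb P(T_\varepsilon\le t)$ equals $f_\varepsilon(t)/s$.

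### 2.3. The universal laws near zero

Let $P_h(z)=-h^mV_0'(z/h)$, which is a polynomial in $(h,z)$. If $y_0\in\mathbb R$, set
$$\chi=2^{-1/2},\qquad J=\int_0^\infty\frac{dz}{\sqrt{1+z^{2m}}},\qquad A(h)=\int_{hy_0}^\infty\Big(\sqrt{P_h^2+1}-P_h\Big)dz.$$
If $y_0=-\infty$, set $\chi=1$ and take both integrals over $\mathbb R$. The function $A$ is smooth near $0$.

**Theorem 2.4.** As $s\to\infty$ in any sector $|\arg s|\le\pi-\eta$, $\eta>0$, there is a complete asymptotic expansion
$$K_0(s)\sim\log\frac{\chi}{q_0}-\sum_{j\ge0}A_j(2s)^{\frac{d-j}{2m}}. \tag{2.3}$$
Here $A_0,\dots,A_d$ are the Taylor coefficients of $A$ at $0$, and $A_0=mJ/d$. There are real numbers $a_j$ such that, for every $N$, as $t\to0$,
$$f_0(t)=\frac{\chi}{q_0}\sqrt{\frac m{2\pi(d-2)}}\,J^{\frac m{d-2}}\,t^{-\frac{3d-4}{2(d-2)}}\exp\Big(-\sum_{j<N}a_jt^{\frac{j-d}{d-2}}+O\big(t^{\frac{N-d}{d-2}}\big)\Big). \tag{2.4}$$
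The terms of the sum with $j\le d$ are those of the expansion of $\max_{h>0}\big(h^{-d}A(h)-th^{-2m}/2\big)$. In particular $a_0=\frac{d-2}{2d}J^{2m/(d-2)}$. Also $\mathbb P(T_0\le t)\sim2(t/J)^{2m/(d-2)}f_0(t)$.

For the drift $y^2-\mu$ and $y_0=-\infty$, this reads
$$f_0(t)=\frac{J^2}{\sqrt\pi}\,t^{-5/2}\exp\Big(-\frac{J^4}{6t^3}-\frac{2\pi\mu}t\Big)(1+O(t)),\qquad J=\frac{\Gamma(1/4)^2}{2\sqrt\pi}.$$

By (2.3), $L_0$ switches from decay to growth at $|\arg s|=\pi(d-1)/d$. This proves the value suggested numerically in [6, Remark 4.10]. For even $V_0$ and $y_0=0$, the prefactor of $L_0$ is the constant $\sqrt2$. This corrects the prefactor $2^{-1/4}|\lambda|^{1/4}$ stated for $d=4$ in [6, Theorem 2.5].

### 2.4. The critical case: The extent of universality

By the *critical case* we mean the following setting.

- The potential $U$ and the interval $[l,r]$, with $l<0<r$, are fixed, and $U(0)=0$.
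- The drift $b=-U'$ is Lipschitz, vanishes only at $0$, and has the sign of $x^m$.
- The process $X$ starts at a fixed $x_0\in(l,0)$ for odd $d$, and at $x_0=0$ for even $d$.
- We compare with $V_0=-y^d/d$, with $y_0=-\infty$ for odd $d$ and $y_0=0$ for even $d$.

**Theorem 2.5.** In the critical case, let $b$ be smooth with $b(x)=x^m(1+b_1x+b_2x^2+O(x^3))$. Put $k=2$ for odd $d\ge5$, and $k=1$ otherwise. Let $\varepsilon\to0$ and let the unscaled time $\theta=\delta^{2-d}t$ tend to infinity at any rate. Then
$$\log\frac{f_\varepsilon(t)}{f_0(t)}=-(\gamma_1+o(1))\,\varepsilon^{-2}\theta^{-\frac{d+k}{d-2}}-(\gamma_2+o(1))\,\varepsilon^2\theta+o(1). \tag{2.5}$$
Here $\gamma_2=C_db_2+C_d'b_1^2$ with $C_d>0$. Up to a nonzero factor depending on $d$, the constant $\gamma_1$ equals
$$\begin{cases}\lim_{a\to0}\big(\int_{[x_0,r]\setminus[-a,a]}dx/b-2/a\big),&d=3,\\ b_1,&d\text{ even},\\ (d+2)b_1^2-2(d-1)b_2,&d\ge5\text{ odd}.\end{cases}$$
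If $\gamma_1\gamma_2\ne0$, then $f_\varepsilon(t)/f_0(t)\to1$ if and only if $\varepsilon^{-2(d-2)/(d+k)}\ll\theta\ll\varepsilon^{-2}$.

For instance, after normalization, $\gamma_1\gamma_2\ne0$ for $U(x)=\sin x-x$ with $|x_0|,r<\pi$.

The last result assumes nothing beyond the definition of the critical case.

**Theorem 2.6.** In the critical case, the joint law of the exit time and exit side of $Y$ converges to that of the limit diffusion if and only if $U(x)\sim-x^d/d$ as $x\to0$ and (T) holds.

If $d$ is odd or the problem is symmetric, the exit side carries no information, so the theorem concerns the exit time alone. If $|b(x)|\ge|x|^m/C$, condition (T) is automatic by Lemma 3.2.

### 2.5. Plan of the proofs

In Section 3 we write $L_\varepsilon$ as a ratio of Fredholm determinants and invert it with uniform error bounds. Section 4 supplies WKB estimates and proves Theorems 2.3 and 2.4. Section 5 proves Theorem 2.5. In Section 6 we show that convergence in law gives compactness of the rescaled potentials, and then identify their limit points. We often drop the index $\varepsilon$.

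## 3. Green operators, Laplace transforms and densities

### 3.1. A product formula

The generator of $Y$ is conjugate to $-H$, where $H=\frac12(-\partial^2+V'^2-V'')$. With Dirichlet conditions on $I_\varepsilon$, the operator $G=H^{-1}$ has the symmetric kernel
$$G(y,z)=2e^{-V(y)-V(z)}\frac{S^-(y)}{S^-(y)+S^+(y)}\,S^+(z),\qquad y\le z.$$
The fraction is read as $1$ if $S^-=\infty$. This positive operator has simple eigenvalues and trace $\int g$. Its kernel increases with the interval and satisfies $G(y,z)^2\le g(y)g(z)$.

Let $G^-$ and $G^+$ be the corresponding operators on $(l_\varepsilon,y_\varepsilon)$ and $(y_\varepsilon,r_\varepsilon)$. All kernels are extended by zero. Put $D(s)=\det(1+sG)$, and let $N(x)$ count the eigenvalues of $H$ up to $x$. Define $D^\pm$ and $N^\pm$ likewise, and denote the Dirichlet eigenvalues on $(y_\varepsilon,r_\varepsilon)$ by $\lambda_j^+$.

**Proposition 3.1.** For $\varepsilon\ge0$ we have $L=D^-/D$ and
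$$K(s)=-\int_0^\infty\Big(\frac1x-\frac1{x+s}\Big)\xi(x)\,dx,\qquad N^+\le\xi:=N-N^-\le N^++1. \tag{3.1}$$
The number $\lambda_\varepsilon$ is the lowest eigenvalue of $H$, and $L$ has a simple pole with positive residue at $-\lambda_\varepsilon$. Under Assumption 2.1 and (T), the eigenvalues of $G$ and $G^\pm$ converge in $\ell^1$ as $\varepsilon\to0$. If also $y_0\in\mathbb R$, then $q_\varepsilon\to q_0$.

*Proof.* We begin with convergence. Fatou's lemma gives $\liminf S_\varepsilon^\pm\ge S_0^\pm$. Suppose that $S_\varepsilon^+\to S_0^++a$ along a subsequence, with $a\in(0,\infty]$. Along it, for $y>0$,
$$\liminf g_\varepsilon(y)\ge e^{-2V_0(y)}\min(S_0^-(0),a).$$
This is not integrable, contradicting (T). The same argument applies to $S^-$ for even $d$, while $S_0^-=\infty$ for odd $d$. Hence $S_\varepsilon^\pm\to S_0^\pm$, which gives the claim about $q_\varepsilon$.

The three kernels now converge almost everywhere. They are dominated by $\sqrt{g_\varepsilon(y)g_\varepsilon(z)}$, and $g_\varepsilon\to g_0$ in $L^1$ by (T). So they converge in Hilbert–Schmidt norm, and their traces converge. Scheffé's lemma gives $\ell^1$ convergence of the eigenvalues. In particular the determinants converge locally uniformly.

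For $\varepsilon>0$, let $v_s$ solve
$$v''+2\beta v'=2sv \tag{3.2}$$
with $v(l_\varepsilon)=0$ and $v'(l_\varepsilon)=1$. Optional stopping gives $qL(s)=v_s(y_\varepsilon)/v_s(r_\varepsilon)$. By Sturm–Liouville theory, $s\mapsto v_s(y)$ is entire of order $1/2$. Its zeros are simple and are the negatives of the Dirichlet eigenvalues on $(l_\varepsilon,y)$. Hadamard's theorem yields $L=D^-/D$.

For $\varepsilon=0$, exhaust $\mathbb R$ by bounded intervals, keeping $V=V_0$; then (T) holds because $g\le g_0$. Letting $y_0\to-\infty$ gives $D^-\to1$, which also shows that $T_0$ is well defined in that case.

The operator $G-G^--G^+$ has the nonnegative rank-one kernel $G(\cdot,y_\varepsilon)G(y_\varepsilon,\cdot)/g(y_\varepsilon)$, and it vanishes if the starting point is $-\infty$. Thus $0\le N-N^--N^+\le1$, which gives (3.1). The lowest Dirichlet eigenvalue is strictly decreasing in the interval, so the first zero of $D$ is not cancelled. The product formula shows that the residue is positive. ∎

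**Lemma 3.2.** Let Assumption 2.1 hold. Suppose, as in [6], that $\operatorname{sgn}(y)^m\beta(y)\ge\psi(|y|)$ on $I_\varepsilon\setminus[-A,A]$ for small $\varepsilon$, where $\psi>0$ is increasing and $\int^\infty1/\psi<\infty$. Then (T) holds. If moreover $d$ is odd, $y_0=-\infty$ and $y_\varepsilon\ge l_\varepsilon+1$, then $q_\varepsilon\to1$.

*Proof.* Let $\vartheta=e^{-2V}S^+$, so that $g\le2\vartheta$. For $y\ge A$ we have $\vartheta(y)\le1/(2\psi(y))$. For even $d$ the left side is treated symmetrically. For odd $d$ and $y\le-2A$, splitting the integral at $y/2$ gives
$$\vartheta(y)\le\frac1{2\psi(|y|/2)}+(|y|+C)e^{-|y|\psi(A)}.$$
This is integrable. Under the last hypotheses $e^{-2V}S^-\ge1$ at $y_\varepsilon$, so $1-q_\varepsilon\le\vartheta(y_\varepsilon)\to0$. ∎

### 3.2. Inversion at the saddle point

**Lemma 3.3.** Let $s,t>0$ satisfy $|s(t+K'(s))|\le M$, and let $n=s^2K''(s)$ be large. With constants depending only on $M$,
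$$f(t)=\frac{e^{K(s)+st}}{\sqrt{2\pi K''(s)}}\,(1+O(1/n)),\qquad \mathbb P(T\le t)=\frac{f(t)}s\,(1+O(1/n)).$$
If $t=-K'(s)$, the first correction factor is, up to $O(n^{-N})$ for any given $N$, a universal polynomial in $\kappa_j=K^{(j)}(s)/K''(s)^{j/2}$, $j\ge3$. Its monomials have even total weight when $\kappa_j$ is given weight $j-2$.

*Proof.* By (3.1), $|K^{(j)}(z)|\le\frac12j!\,ns^{-j}$ for $\Re z=s$ and $j\ge2$. Also
$$n-1\le\sum_j\frac{s^2}{(s+\lambda_j^+)^2}\le n. \tag{3.3}$$
Use $\xi\ge N^+$, and then $1+ax\ge(1+x)^a$ for $a\in[0,1]$. This gives
$$\Big|\frac{L(s+i\omega)}{L(s)}\Big|\le\prod_j\Big(1+\frac{\omega^2}{(s+\lambda_j^+)^2}\Big)^{-1/2}\le\Big(1+\frac{\omega^2}{s^2}\Big)^{-(n-1)/2}.$$
Laplace inversion with $\omega=sx/\sqrt n$ yields
$$f(t)=\frac{e^{K(s)+st}}{2\pi\sqrt{K''(s)}}\int e^{\Psi(x)}dx,\qquad\Psi(x)=K(s+i\omega)-K(s)+i\omega t.$$
The range $|x|>n^{1/8}$ contributes less than any power of $1/n$. On the remaining range,
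$$\Psi(x)=-x^2/2+i(ax+a'x^3)+O(x^4/n),\qquad a,a'=O(n^{-1/2}).$$
Expand the exponential. The odd terms integrate to zero, which gives the first formula. For the distribution function, insert the factor $s^{-1}(1+ix/\sqrt n)^{-1}$. For the last statement, use the Taylor expansion $\Psi=-x^2/2+\sum_{j\ge3}\kappa_j(ix)^j/j!$ to higher order, bounding the remainder by the derivative estimate above. ∎

### 3.3. Proof of Theorem 2.2

*Short times.* The sum in (3.3) increases in $s$. As $\varepsilon\to0$ it converges to a function that tends to infinity with $s$. The saddle point $s_\varepsilon(t)$ decreases in $t$ and converges to $s_0(t)$, and $s_0(0+)=\infty$. Lemma 3.3 therefore shows that
$$\lim_{t_1\to0}\limsup_{\varepsilon\to0}\ \sup_{t\le t_1}|f_\varepsilon(t)/\hat f_\varepsilon(t)-1|=0,$$
and that $f_0(t)\sim\hat f_0(t)$ as $t\to0$.

*Other times.* Fix $t_1\in(0,1)$. Since $K_\varepsilon\to K_0$ with all derivatives, $\hat f_\varepsilon/\hat f_0\to1$ uniformly on $[t_1,1]$. Fix $\gamma$ strictly between the first two eigenvalues of $H_0$. Let $s=\sigma+i\omega$ with $-\gamma\le\sigma\le0$ and $|\omega|\ge1$. For $x\ge2\gamma$,
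$$\Re\Big(\frac1x-\frac1{x+s}\Big)\ge-\frac{2\gamma}{x^2}+\frac{\omega^2}{(x+\sigma)((x+\sigma)^2+\omega^2)}.$$
Uniformly in small $\varepsilon$, the range $x\le2\gamma$ contributes $O(1)$ to (3.1), the integral $\int\xi x^{-2}\le\int g$ is bounded, and $\xi\ge2$ beyond a fixed point. Hence $|L_\varepsilon(s)|\le C\omega^{-2}$. Shifting the inversion contour gives
$$e^{\lambda_\varepsilon t}f_\varepsilon(t)=\operatorname{Res}_{-\lambda_\varepsilon}L_\varepsilon+\frac{e^{-(\gamma-\lambda_\varepsilon)t}}{2\pi}\int e^{i\omega t}L_\varepsilon(-\gamma+i\omega)\,d\omega.$$
This converges to $e^{\lambda_0t}f_0(t)$ uniformly in $t>0$.

The limit is bounded away from zero on $[t_1,\infty)$. Indeed, it tends to a positive residue at infinity. Since $\xi\ge N^+$, the law of $T_0$ has an exponential convolution factor, so $e^{at}f_0(t)$ is nondecreasing for some $a$. As $f_0>0$ near zero, it is positive everywhere. Combining the two ranges proves (2.1). Total variation convergence follows from Scheffé's lemma.

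*Necessity.* Choose $y_\varepsilon\le l_\varepsilon+1$ so close to $l_\varepsilon$ that $\operatorname{tr}G_\varepsilon^-\to0$. Convergence in law gives $D_\varepsilon(s)\to D_0(s)$ for $s>0$. Since $|D_\varepsilon(s)|\le D_\varepsilon(|s|)$, Vitali's theorem gives $\int g_\varepsilon=D_\varepsilon'(0)\to\int g_0$. Together with $\liminf g_\varepsilon\ge g_0$, this implies (T). ∎

## 4. ODE analysis: Short times

### 4.1. A uniform WKB estimate

**Lemma 4.1.** Let Assumption 2.1 and (R) hold, and put $R=|2s|^{1/2m}$. For $|\arg s|\le\pi-\eta$ and large $R$, uniformly in small $\varepsilon\ge0$,
$$qL(s)=\sqrt{\frac{1+(\beta/p)(y_\varepsilon)}{1+(\beta/p)(r_\varepsilon)}}\,\exp\Big(-\int_{y_\varepsilon}^{r_\varepsilon}(p-\beta)+O(R^{-d})\Big).$$

*Proof.* It suffices to treat bounded intervals, since $\varepsilon=0$ follows by exhaustion. We have $\Re p\asymp|p|\asymp|\beta|+R^m\ge(|y|+R)^m/C$. Put $\alpha=(1-\beta/p)/2$. Then
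$$|\alpha|\le C,\qquad|\beta'/p^2|\le CR^{-d},\qquad\alpha'=-\frac{s\beta'}{p^3}=-2\alpha(1-\alpha)\frac{\beta'}p,\qquad\int|\alpha'|\le C.$$
For a solution of (3.2), $w=v'/v$ satisfies $w'+w^2+2\beta w=2s$. The substitution $w=(p-\beta)(1+\zeta)$ turns this into
$$\zeta'=\frac{\beta'}p(1+\zeta)-2p\,\zeta(1+\alpha\zeta). \tag{4.1}$$
Take $\zeta(l_\varepsilon)=0$. While $\zeta$ is small, $|\zeta|'\le|p|(CR^{-d}-|\zeta|/C)$. Hence $\zeta=O(R^{-d})$ throughout. Equation (4.1) and the formula for $\alpha'$ give the identity
$$w=p-\beta+\tfrac12\big(\log(1-\alpha)\big)'-\big(\log(1+\alpha\zeta)\big)'+\frac{\alpha'\zeta}{2(1+\alpha\zeta)}. \tag{4.2}$$

Replacing $p$ by $-p$ and integrating from the right endpoint gives a second solution, $\tilde w=-(p+\beta)(1+O(R^{-d}))$. It satisfies $\Re(w-\tilde w)\ge\Re p$. The solution of (3.2) vanishing at $l_\varepsilon$ is a multiple of $\exp\int_{l_\varepsilon}^yw-\exp\int_{l_\varepsilon}^y\tilde w$. Since $y_\varepsilon\ge l_\varepsilon+1$,
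$$qL(s)=\exp\Big(-\int_{y_\varepsilon}^{r_\varepsilon}w+O(e^{-R^m/C})\Big). \tag{4.3}$$
Inserting (4.2) proves the lemma. ∎

### 4.2. Proof of Theorem 2.3

The integral $\int p^{-1}$ decreases to zero as $s\to\infty$. For each fixed $s$ it is bounded below uniformly in small $\varepsilon$. So the solution $s$ exists and is uniformly large when $t$ is small.

We have $\partial_s\log(1+\beta/p)=-\beta(p-\beta)/(2sp^2)=O(1/|s|)$. Lemma 4.1 and Cauchy's estimates then give
$$K'(s)=-t+O(s^{-1}),\qquad K''(s)=\int p^{-3}+O(s^{-2}).$$
Let $\varrho=\min(R,r_\varepsilon)$. On $[\varrho/2,\varrho]$ we have $p\le CR^m$. Hence $t\ge\varrho R^{-m}/C$ and $n\ge\varrho R^m/C$. Treating $\varrho=R$ and $\varrho=r_\varepsilon$ separately,
$$n^{-1}+R^{-d}\le C\big(t^{d/(d-2)}+t\,r_\varepsilon^{-2}\big).$$
Lemmas 3.3 and 4.1 now give both claims. ∎

### 4.3. Proof of Theorem 2.4

Write $2s=h^{-2m}e^{i\varphi}$, $z=hy$ and $\tilde p=\sqrt{P_h^2+e^{i\varphi}}$. Equation (4.1) becomes
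$$\zeta=h^d\,\frac{P_h'}{2\tilde p^2}(1+\zeta)-h^d\,\frac{\partial_z\zeta}{2\tilde p}-\alpha\zeta^2.$$
The coefficients $P_h'/\tilde p^2$, $1/\tilde p$ and $\alpha$ are bounded, together with all their derivatives in $(z,h)$. Matching powers of $h^d$ gives a formal solution $\sum_{j\ge1}h^{jd}\zeta_j(z,h)$ whose coefficients have the same property, with $\zeta_1=P_h'/(2\tilde p^2)$.

Let $e$ be the difference between $\zeta$ and the sum of the first $N$ terms. Then
$$h^d\partial_ze=-2\tilde p\,\big[(1+O(h^d))e+O(h^{(N+1)d})\big].$$
Thus $e=O(h^{(N+1)d})$ wherever $y$ is at distance at least one from the left endpoint.

Insert this in (4.2) and (4.3), and exhaust $\mathbb R$. The terms at infinite endpoints vanish, because $\alpha\to0$ there. The terms at $z=hy_0$ are smooth in $h$. Also $\partial_z\alpha$ and its $h$-derivatives are $O((1+|z|)^{-2m-1})$. So $K_0$ has a complete expansion in powers of $h$, uniformly in $\varphi$.

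By induction, each term is a locally uniform limit of rescaled holomorphic remainders. It is therefore holomorphic and homogeneous, hence a multiple of a power of $s$. For $s>0$, Lemma 4.1 gives $\log(q_0L_0)=-h^{-d}A(h)+\log\chi+O(h^m)$. This proves (2.3). Differentiating $\int(\sqrt{y^{2m}+2s}-y^m)\,dy=A_0(2s)^{d/2m}$ in $s$ gives $A_0=mJ/d$.

By Cauchy's estimates, (2.3) may be differentiated term by term. At the saddle point,
$$t=Jh^{d-2}(1+O(h)),\qquad K_0''(s)=\frac{d-2}m\,t\,h^{2m}(1+O(h)).$$
These quantities, and each $h^{-d(j-2)/2}\kappa_j$, have complete expansions in integer powers of $h$. Inverting the first relation expands $h$ in powers of $t^{1/(d-2)}$. Lemma 3.3 then yields (2.4) and the lower tail. Comparison with (2.2) identifies $a_0,\dots,a_d$. ∎

We will need one more coefficient. Let $d$ be even, $V_0=-y^d/d$ and $y_0=0$. Then $\zeta_1$ vanishes at $z=0$, and (4.2) gives, for $2s=h^{-2m}$,
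$$K_0(s)=-A_0h^{-d}+\log\sqrt2+Eh^d+O(h^{2d}),\qquad E=\frac18\int_0^\infty\frac{m^2z^{2m-2}\,dz}{(1+z^{2m})^{5/2}}. \tag{4.4}$$

## 5. The critical case: The window of universality

We prove Theorem 2.5. Condition (R) and the hypothesis of Lemma 3.2 hold, so (T) holds and $q_\varepsilon\to q_0$. By passing to subsequences, we may assume that $t\to0$ or that $t$ is bounded away from zero. In the first case the second term of (2.5) is $o(1)$; in the second case the first term is. In particular, the final assertion of the theorem follows from (2.5).

### 5.1. The range $t\to0$

Put $s=\delta^{-2m}\sigma$ in (2.2). Then $\theta=\int_{x_0}^r(b^2+2\sigma)^{-1/2}dx$, and the exponent is $-\varepsilon^{-2}\mathcal I(\theta)$, where
$$\mathcal I(\theta)=\int_{x_0}^r\big(\sqrt{b^2+2\sigma}-b\big)dx-\sigma\theta,\qquad\mathcal I'=-\sigma,\qquad\mathcal I(\infty)=0.$$
For $f_0$ the same formulas hold with $b=x^m$ on the line or half-line. Call the resulting functions $\sigma_0$ and $\mathcal I_0$.

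Near zero use the coordinate $z\sim x$ defined by $b(x)=z^m$. Lagrange inversion gives $dx=(1+c_1z+c_2z^2+O(z^3))\,dz$, with
$$c_1=-\frac{2b_1}m,\qquad c_2=\frac3{2m^2}\big((m+3)b_1^2-2mb_2\big).$$
Write $2\sigma=\eta^{2m}$. For $j<m-1$, the term $c_jz^j$ contributes
$$c_j\,\eta^{j+1-m}\int\frac{z^j\,dz}{\sqrt{1+z^{2m}}}+O(1)$$
to $\theta$. The integral is over the half-line for even $d$ and over the line for odd $d$. In the latter case odd powers cancel.

For $d=3$, the range $|z|\le a$ contributes $J/\eta-2/a+O(a)+o(1)$, and the complementary range contributes $\int dx/b+o(1)$. Replacing the cutoff $|z|>a$ by $|x|>a$ changes this integral by $O(a)$.

In every case we obtain
$$\theta=J\eta^{1-m}\big(1+(\gamma+o(1))\eta^k\big),$$
where $\gamma$ is a nonzero multiple of the quantity listed in the theorem. Hence $\sigma/\sigma_0=1+(\gamma'+o(1))\theta^{-k/(d-2)}$, with $\gamma'$ a positive multiple of $\gamma$. Integrating from $\theta$ to infinity,
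$$\mathcal I(\theta)-\mathcal I_0(\theta)=(\gamma_1+o(1))\,\theta^{-(d+k)/(d-2)}.$$
The endpoint factor in (2.2) tends to $\chi$, and $\int(b^2+2\sigma)^{-3/2}\sim\int(x^{2m}+2\sigma_0)^{-3/2}$. So the ratio of the prefactors tends to one, and (2.5) follows.

### 5.2. The range where $t$ is bounded below

By Theorem 2.2, it suffices to prove $\lambda_\varepsilon=\lambda_0+\gamma_2\delta^2+o(\delta^2)$. Put $W_j=y^{2m+j}+\frac12(m+j)y^{m+j-1}$. On $I_\varepsilon$,
$$H_\varepsilon=H_0+\delta b_1W_1+\delta^2\big(b_2W_2+\tfrac12b_1^2y^{2m+2}\big)+O\big(\delta^3(1+|y|)^{2m+3}\big).$$
The normalized ground state $\varphi>0$ of $H_0$ is a Schwartz function, and the reduced resolvent preserves Schwartz functions. The second-order Rayleigh–Schrödinger approximation, multiplied by a smooth cutoff in $\delta y$, is thus a quasimode with error $O(\delta^3)$. By Proposition 3.1, the eigenvalue it approximates is the lowest one. Writing $\langle W\rangle=\int W\varphi^2$, we get
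$$\lambda_\varepsilon=\lambda_0+\delta b_1\langle W_1\rangle+\delta^2\big(b_2\langle W_2\rangle+C_d'b_1^2\big)+O(\delta^3).$$

Let $\tilde\varphi=y^m\varphi-\varphi'$. Then
$$\langle W_j\rangle=\int y^{m+j}\varphi\tilde\varphi,\qquad\big(e^{y^d/d}\tilde\varphi\big)'=2\lambda_0e^{y^d/d}\varphi>0.$$
For even $d$, $\varphi$ is even, so $\tilde\varphi$ is odd and has the sign of $y$. For odd $d$, integration from $-\infty$ gives $\tilde\varphi>0$. In that case $\tilde\varphi(-y)$ solves the eigenvalue equation of $\varphi$, so it is proportional to $\varphi(y)$, and $\varphi\tilde\varphi$ is even. In both cases $\langle W_1\rangle=0$ and $C_d=\langle W_2\rangle>0$. ∎

## 6. The critical case: The converse

The "if" part of Theorem 2.6 follows from Theorem 2.2 and Proposition 3.1. For odd $d$, note that $q_\varepsilon\to1$ because $U$ is strictly decreasing. We now assume convergence in law and prove the "only if" part.

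### 6.1. Potentials as measures

For a positive measure $\nu$ on $\mathbb R$, put $\|\nu\|^2=\sum_{j\in\mathbb Z}\nu([j,j+1))^2$. Suppose $\|\nu\|<\infty$ and $\kappa,c>0$. Let $\phi\ge0$ be the right-continuous solution of
$$d\phi=2\kappa\,d\nu-2c\sinh\phi\,du,\qquad\phi(-\infty)=0, \tag{6.1}$$
and set
$$F(\nu;\kappa,c)=c\int(\cosh\phi-1)\,du.$$
The solution is obtained by starting from zero at a point that tends to $-\infty$. Any two solutions approach each other at rate at least $2c$, and
$$\phi(u)\le2\kappa\int_{v\le u}e^{-2c(u-v)}d\nu(v).$$
So $\phi$ is bounded, square integrable, and vanishes at $\pm\infty$.

These facts and Gronwall's lemma give the following continuity property. If $\nu_n\to\nu$ vaguely with bounded norms, then $\phi_n\to\phi$ off the atoms of $\nu$. If also the series $\|\nu_n\|^2$ have uniformly small tails, then $F(\nu_n;\kappa,c)\to F(\nu;\kappa,c)$.

Let $V$ be strictly decreasing on a bounded interval, and let $\nu$ be the image of Lebesgue measure under $-V$. Consider the diffusion in the potential $cV$, started and reflected at the left endpoint. Its hitting time $T^*$ of the right endpoint satisfies
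$$-\log\mathbb Ee^{-\kappa^2T^*/2}=F(\nu;\kappa,c). \tag{6.2}$$
Indeed, the left side is $\int w\,dy$, where $w'+w^2-2cV'w=\kappa^2$ and $w$ starts from zero. The substitution $w=\kappa\tanh(\phi/2)$, $u=-V(y)$ gives (6.1). Multiplying (6.1) by $\frac12\tanh(\phi/2)$ and integrating over $\mathbb R$ gives (6.2).

As in Proposition 3.1, $\mathbb Ee^{-sT^*}=1/\det(1+sG^*)$, where $G^*$ is the Green operator with the fraction replaced by $1$. For $c=1$, its trace is
$$\mathcal E(\nu)=\iint e^{-2|u-v|}d\nu(u)\,d\nu(v)\asymp\|\nu\|^2.$$

### 6.2. Reduction to a reflected process

**Lemma 6.1.** Let $T_\varepsilon^*$ be the hitting time of $r_\varepsilon$ by $Y$ reflected at $y_\varepsilon$. Then $T_\varepsilon^*\to T_0$ in law. For even $d$, the same holds on the left of the origin.

*Proof.* Let $d$ be odd. With probability tending to one, both the original and the reflected process reach $x_0/2$ in bounded unscaled time, and then reach $r$ without returning to $x_0$. The claim follows.

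Let $d$ be even and $s=\kappa^2/2$. Denote the measures for the two sides by $\nu^\pm$, and the Laplace transforms of the reflected times by $L_\pm^*$. On each side, oriented away from the origin, let $v$ solve (3.2) and vanish at the outer endpoint. In the variable $u$, the function $z=-\kappa v/v'$ satisfies
$$z(u)=\kappa\int_{u'\ge u}e^{-2(u'-u)}\big(1-z(u')^2\big)\,d\nu(u'). \tag{6.3}$$
We extend $z$ to all real $u$ by this formula. Then $2\operatorname{artanh}z$ solves (6.1) in the reverse direction, with $c=1$. Matching derivatives at the origin gives
$$qL(s)=L_+^*(s)\,\frac{z_-(0)}{z_+(0)+z_-(0)},$$
and symmetrically for left exits. Since $qL\to L_0/2$, it suffices to show that $z_+(0)/z_-(0)\to1$.

The last identity bounds $L_\pm^*$ from below. Since $1/L^*\ge1+s\mathcal E$, the norms $\|\nu^\pm\|$ are bounded. Also, $q\to1/2$ at noise $\varepsilon/\sqrt c$ means that
$$\int e^{-2cu}d\nu^+\sim\int e^{-2cu}d\nu^-\qquad\text{for every }c>0.$$

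Define $\ell=\ell_\varepsilon$ by $\int e^{-2u}d\nu^+=e^{-2\ell}$. Pass to a subsequence along which both translates $\nu^\pm(\ell+\cdot)$ converge vaguely. For $0<c<1$, the function $e^{-2cu}$ is uniformly integrable for these translates. At $+\infty$ this follows from the norm bound, and at $-\infty$ from the choice of $\ell$. So the two limits have the same Laplace transform on an interval, and they coincide.

By (6.3), $z_\pm(u)\le Ce^{2(u-\ell)}$. Splitting the integral at $\ell-A$ gives
$$e^{2\ell}z_\pm(0)=\kappa\Big(1-\int_{u\ge\ell-A}e^{-2(u-\ell)}d\nu^\pm\Big)+e^{2A}z_\pm(\ell-A)+O(e^{-4A})+o(1).$$
For almost every $A$, the main terms have the same limit for both signs. Hence $e^{2\ell}(z_+(0)-z_-(0))\to0$. The norm bound keeps $1-z_\pm^2$ away from zero, so $e^{2\ell}z_\pm(0)$ is bounded below. The ratio therefore tends to one. ∎

From now on we work on $[x_0,r]$. For even $d$ the other side is identical. Let $\nu_\varepsilon$ be the image under $-V_\varepsilon$ of Lebesgue measure on $(y_\varepsilon,r_\varepsilon)$. The measure $\nu_0$ has density $\rho_0(u)=(d|u|)^{1/d-1}$, on $\mathbb R$ for odd $d$ and on $(0,\infty)$ for even $d$. We will show that $\nu_\varepsilon\to\nu_0$.

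### 6.3. Localization

**Lemma 6.2.** We have
$$\lim_{A\to\infty}\limsup_{\varepsilon\to0}\int_{|V_\varepsilon(y)|>A}G_\varepsilon^*(y,y)\,dy=0.$$

*Proof.* Put $c=\varepsilon^{-2}$ and $u=-U$. The operator $G_\varepsilon^*$ is unitarily equivalent to $c^{2/d}\mathcal G_c$ on $L^2(x_0,r)$, where
$$\mathcal G_c(x,x')=2\int_{x\vee x'}^re^{-c(2u(z)-u(x)-u(x'))}dz.$$
By Proposition 3.1, $1/L_0=\prod_j(1+s\mu_j)$ with distinct $\mu_j>0$. (For even $d$, $D^-$ cancels the factors of the odd eigenfunctions.) Lemma 6.1 and the theorems of Vitali and Hurwitz give convergence of the trace and of each eigenvalue of $c^{2/d}\mathcal G_c$. So these eigenvalues converge to $(\mu_j)$ in $\ell^1$. In particular, for large $c$ the $j$th eigenvalue $\mu$ of $\mathcal G_c$ is at distance at least $c^{-2/d}/C_j$ from the rest of the spectrum.

In the integral, $2u(z)-u(x)-u(x')\ge|u(x)-u(x')|$. Hence the kernels of $\partial_c\mathcal G_c$ and of the commutator $[\mathcal G_c,u]$ are dominated by that of $c^{-1}\mathcal G_{c/2}$. Both operators have norm $O(c^{-1-2/d})$.

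Let $\varphi$ be the real normalized $j$th eigenfunction, chosen smoothly in $c$, and put $\bar u(c)=\int u\varphi^2$. The function $(u-\bar u)\varphi$ is orthogonal to $\varphi$, and
$$(\mathcal G_c-\mu)(u-\bar u)\varphi=[\mathcal G_c,u]\varphi.$$
The spectral gap gives $\|(u-\bar u)\varphi\|_2\le C_j/c$. Differentiating the eigenvalue equation gives $\|\partial_c\varphi\|_2\le C_j/c$ in the same way. Therefore
$$|\bar u'(c)|=2\Big|\int(u-\bar u)\varphi\,\partial_c\varphi\Big|\le C_j/c^2.$$

Outside any fixed neighborhood of $0$, we have $\mu\varphi(x)^2\le\mathcal G_c(x,x)=O(1/c)$. Since $d>2$, this forces $\bar u(c)\to0$. Integrating the derivative bound gives $|\bar u|\le C_j/c$, so $\|u\varphi\|_2\le C_j/c$ and
$$\int_{|u|>A/c}\varphi^2\le C_j/A^2.$$
Now sum over $j$ in Mercer's expansion of the diagonal. The $\ell^1$ convergence controls the large $j$. ∎

Let $\Omega$ be the set of vague limit points of $\nu_\varepsilon$. By Lemma 6.2, the series $\|\nu\|^2$ have uniformly small tails, both as $\varepsilon\to0$ and on $\Omega$. Replacing $\varepsilon$ by $\varepsilon/\sqrt c$ shows that $\Omega$ is invariant under
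$$\nu\mapsto c^{1/d}\nu(\cdot/c),\qquad c>0. \tag{6.4}$$
We have $V_{\varepsilon/\sqrt c}(y)=cV_\varepsilon(c^{-1/d}y)$. So (6.2), the continuity of $F$ and the convergence of traces give, for every $\nu\in\Omega$,
$$F(\nu;\kappa,c)=-K_0(\kappa^2c^{-2/d}/2),\qquad\mathcal E(\nu)=\mathbb ET_0=\mathcal E(\nu_0). \tag{6.5}$$

### 6.4. Identification of the limit points

**Lemma 6.3.** Every $\nu\in\Omega$ has a density $\rho$, and $|\{\rho>a\}|=|\{\rho_0>a\}|$ for all $a>0$.

*Proof.* Write $\nu=\rho\,du+\nu_{\rm s}$ with $\nu_{\rm s}$ singular. For $k>0$ put
$$\mathcal F_k(\nu)=\int\big(\sqrt{1+k^2\rho^2}-1\big)du+k\nu_{\rm s}(\mathbb R).$$
Take $\kappa=ck$ and let $c\to\infty$. By (6.5) and (2.3), $\int(\cosh\phi-1)\to A_0k^{d/m}$.

Convexity gives
$$\sqrt{1+k^2\rho^2}\ge\cosh\phi+\tanh\phi\,(k\rho-\sinh\phi).$$
By (6.1) and the chain rule for functions of bounded variation,
$$0=\frac1{2c}\int d\log\cosh\phi\le\int\tanh\phi\,(k\rho-\sinh\phi)\,du+k\nu_{\rm s}(\mathbb R).$$
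Thus $\int(\cosh\phi-1)\le\mathcal F_k(\nu)$.

In the other direction, $\phi$ is bounded in $L^2$ as $c\to\infty$. So $\sinh\phi\,du=k\,d\nu-d\phi/(2c)$ converges vaguely to $k\nu$. Lower semicontinuity of arc length, applied to the graphs of the distribution functions, gives $\mathcal F_k(\nu)\le\lim\int(\cosh\phi-1)$. Consequently
$$\mathcal F_k(\nu)=A_0k^{d/m}=\mathcal F_k(\nu_0)\qquad\text{for all }k>0.$$

Dividing by $k$ and letting $k\to0$ gives $\nu_{\rm s}=0$. Then
$$\frac{\mathcal F_k(\nu)}k=\int_0^\infty\frac{a\,|\{\rho>a\}|}{\sqrt{k^{-2}+a^2}}\,da.$$
This transform is injective. To see it, write $(x+a^2)^{-1/2}=\int_0^\infty(\pi t)^{-1/2}e^{-t(x+a^2)}dt$ and use uniqueness of the Laplace transform twice. ∎

**Lemma 6.4.** $\Omega=\{\nu_0\}$.

*Proof for odd $d$.* We use the strict rearrangement inequality [10, Theorem 3.9]. It says that, for a strictly symmetric decreasing kernel, a nonnegative function has the same finite energy as its symmetric decreasing rearrangement only if it is a translate of that rearrangement.

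By Lemma 6.3 and (6.5), it follows that $\rho=\rho_0(\cdot-u_0)$ for some $u_0$. The map (6.4) replaces $u_0$ by $cu_0$. The uniform tail bound on $\Omega$ forces $u_0=0$.

*Proof for even $d$.* By Lemma 6.3, it suffices to show that $\rho$ is nonincreasing on $(0,\infty)$. The uniform tail bound and $\mathcal E(\nu)=\mathbb ET_0$ bound $\nu([0,A])$ from below on $\Omega$, for some $A$. By (6.4),
$$\nu([0,u])\ge u^{1/d}/C\qquad\text{for all }u>0. \tag{6.6}$$

Take $\kappa=c\to\infty$ and put $\psi=\operatorname{arsinh}\rho$. Then $\phi'=2c(\sinh\psi-\sinh\phi)$ and $\phi(0)=0$. Define
$$\Delta=\cosh\psi-\cosh\phi-\tanh\phi\,(\sinh\psi-\sinh\phi)=\frac{\cosh(\psi-\phi)-1}{\cosh\phi}\ge0.$$
By (6.5) and (4.4) with $h^{-d}=c$,
$$c\int_0^\infty\Delta=c\,\mathcal F_1(\nu)-F(\nu;c,c)=\log\sqrt2+E/c+O(c^{-2}). \tag{6.7}$$

*The boundary layer.* Let $u_c$ be the first point where $\phi=\log c$. For large $c$ we have $u_c\le c^{-3}$. Otherwise (6.1) would give $2c\,\nu([0,c^{-3}])\le\log c+1/c$, contradicting (6.6) since $d\ge4$.

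From $\cosh\psi-\cosh\phi\ge\sinh\psi-\sinh\phi-1$ we get $c\Delta\ge\frac12(\phi-\log\cosh\phi)'-c$. Hence $c\int_0^{u_c}\Delta\ge\log\sqrt2-O(c^{-2})$. Subtracting from (6.7),
$$\limsup_{c\to\infty}\,c^2\int_{u_c}^\infty\Delta\le E. \tag{6.8}$$

*A bound on the variation of $\phi$.* Let $\psi_0=\operatorname{arsinh}\rho_0$, a decreasing diffeomorphism of $(0,\infty)$. Define $Q_0>0$ by $Q_0(\psi_0)=|\psi_0'|/(8\cosh^3\psi_0)$. The substitution $u=z^d/d$ gives
$$\int_0^\infty Q_0=8\int Q_0(\psi_0)^2\cosh^3\psi_0\,du=E.$$
We claim that, for $Q\in C_c((0,\infty))$ with $0\le Q\le Q_0$,
$$\limsup_{c\to\infty}\int_{u_c}^\infty Q(\phi)|\phi'|\le E. \tag{6.9}$$

Fix a small $\eta>0$ and consider only points where $\phi\in\operatorname{supp}Q$. Where $|\psi-\phi|>\eta$, we have $|\phi'|\le C_\eta c\Delta$. By (6.8), this region contributes $O(1/c)$.

The region where $|\psi-\phi|\le\eta$ has bounded measure, because $\psi$ is bounded away from zero on it. There $\phi'^2=8c^2\Delta\cosh^3\phi\,(1+O(\eta))$. By Cauchy–Schwarz and (6.8), its contribution has upper limit at most
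$$\Big(8E\int Q(\psi)^2\cosh^3\psi\,du\Big)^{1/2}+o_{\eta\to0}(1).$$
By Lemma 6.3, the square root is at most $E$. This proves (6.9).

*Monotonicity.* Since $\int\Delta\to0$, we have $\phi\to\psi$ almost everywhere along a subsequence. Suppose that $\psi(u_1)<\psi(u_2)$ at two points of convergence $0<u_1<u_2$. Then $\phi$ descends from $\log c$ to near $\psi(u_1)$, rises to near $\psi(u_2)$, and descends to zero. By (6.9),
$$\int_0^\infty Q+2\int_{\psi(u_1)}^{\psi(u_2)}Q\le E.$$
Letting $Q\uparrow Q_0$ gives a contradiction. So $\rho$ is nonincreasing, and $\rho=\rho_0$. ∎

### 6.5. End of the proof of Theorem 2.6

We have shown that $\nu_\varepsilon\to\nu_0$ vaguely. In particular $\nu_\varepsilon([0,1])\to d^{1/d}$. This says that the positive solution of $-U(x)=\varepsilon^2$ is asymptotic to $(d\varepsilon^2)^{1/d}$, that is, $U(x)\sim-x^d/d$ as $x\downarrow0$. For $x\uparrow0$, use $\nu_\varepsilon([-1,0])$ when $d$ is odd, and the reflected problem on the left when $d$ is even.

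On $(y_\varepsilon,r_\varepsilon)$ we have $g_\varepsilon(y)\le G_\varepsilon^*(y,y)$. There $V_\varepsilon$ is monotone and converges to $V_0$, so Lemma 6.2 gives the part of (T) on this interval. For even $d$ the left side is identical. For odd $d$, we have $g_\varepsilon=O(\delta^m)$ on $(l_\varepsilon,y_\varepsilon)$, an interval of length $O(1/\delta)$, so its contribution vanishes. Hence (T) holds. ∎
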